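\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\BS}{\mathbf S}
\newcommand{\CL}{\mathcal L}
\newcommand{\CN}{\mathcal N}
\newcommand{\CC}{\mathcal C}
\newcommand{\ketbra}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\op}{Op}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Smoothed Wigner functions]
{A sharp $L^p$ inequality for smoothed Wigner functions and the loss threshold for Wigner entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be the Wigner function of a quantum state with $d$ degrees of freedom, and let $g_t$ be the heat kernel, scaled so that $W*g_1$ is the Husimi function. By two theorems of Lieb, coherent states maximize the $L^p$ norm of $W*g_t$ if $t\ge1$ or $p\ge2$. We show that for $1<p<2$ they are maximizers if and only if $t\ge 2/p-1$, and that they are then the only ones. Equivalently, pure loss of transmissivity $\eta$ makes the vacuum a minimizer of the Wigner--R\'enyi entropy of order $p$ exactly when $\eta\le p/2$. This settles a problem left open by Z.~He.

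We also construct states with non-negative Wigner function that are exponentially close to the vacuum, but whose Shannon entropy is below the vacuum value by an amount proportional to $d$.

The inequality is derived from an identity relating $W*g_t$ to the non-negative function $W*g_{1/t}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A sharp form of the uncertainty principle should identify the states that are most concentrated in phase space. We study this question for Gaussian averages of the Wigner function. A \textit{state} is a non-negative operator $\rho$ on $L^2(\R^d)$ of trace one. The Wigner function of a trace class operator $A$ with kernel $A(x,y)$ is
\begin{align*}
W_A(z)=\frac1{\pi^d}\int A(x+y,x-y)\,e^{-2i\xi\cdot y}\,dy,\qquad z=(x,\xi)\in\R^{2d}.
\end{align*}
Put $W^0_A=W_A$, and for $t>0$ let
\begin{align*}
W_A^t=W_A*g_t,\qquad g_t(z)=(\pi t)^{-d}e^{-|z|^2/t}.
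\end{align*}
These are the quasiprobability distributions of Cahill and Glauber \cite{CG}, and $W^1_\rho$ is the Husimi function. The \textit{coherent state} $P_\zeta$, $\zeta\in\R^{2d}$, is the rank one projection with Wigner function $g_1(\,\cdot-\zeta)$, and $P_0$ is the \textit{vacuum}. Thus coherent states maximize the $L^p$ norm of $W^t_\rho$ precisely when
\begin{align}\label{eq:main}
\|W_\rho^t\|_p\le\|g_{1+t}\|_p=p^{-\frac dp}\big(\pi(1+t)\big)^{-d(1-\frac1p)}
\end{align}
for all states $\rho$.

The parameter $t$ can be read as optical loss. The pure loss channel $\CL_\eta$ of transmissivity $\eta\in(0,1]$ maps states to states, and is determined by
\begin{align}\label{eq:loss}
W_{\CL_\eta A}(z)=\eta^{-d}\,W^t_A\big(\eta^{-1/2}z\big),\qquad \eta=\frac1{1+t}.
\end{align}
Hence \eqref{eq:main} is equivalent to $\|W_{\CL_\eta\rho}\|_p\le\|g_1\|_p$. As $\CL_\eta\CL_{\eta'}=\CL_{\eta\eta'}$, the validity of \eqref{eq:main} for all states at one value of $t$ implies its validity at all larger values. Lieb proved \eqref{eq:main} for $t=1$, $p\ge1$ in his solution of Wehrl's conjecture \cite{Lieb78} (see \cite{Carlen} for the cases of equality), and for $t=0$, $p\ge2$ in \cite{Lieb90} (see also \cite{DP}). This leaves the rectangle $0\le t<1$, $1<p<2$.

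The rectangle appears in the study of Wigner entropies. Call $\rho$ \textit{Wigner-positive} if $W_\rho\ge0$. Then $W=W_\rho$ is a probability density, with Shannon and R\'enyi entropies
\begin{align*}
h(W)=-\int W\log W\,dz,\qquad h_p(W)=\frac1{1-p}\log\int W^p\,dz.
\end{align*}
Van Herstraeten and Cerf \cite{VC21} conjectured that the vacuum minimizes all of them, so that in particular $h(W_\rho)\ge d\log(e\pi)$. The weaker bound $h(W_\rho)\ge d\log(2\pi)$ is known \cite{DP}. The conjecture was disproved in \cite{He,LQ,VCC}, and \cite{VCC} shows that it fails for every order $p<2$.

He \cite[Sect.~5]{He} showed that loss restores the vacuum bound for the Shannon entropy if and only if $\eta\le1/2$. For $1<p<2$ the candidate threshold is $\eta=p/2$. According to \cite[Sect.~6]{He}, the bound at $\eta=p/2$ is known for inputs with at most one photon, and, for $p$ near $2$, for inputs with a prescribed bound on $\tr(1024^{\CN}\rho)$. Here $\CN=\frac12(-\Delta+|x|^2-d)$ is the photon number operator. The problem for unrestricted inputs is listed there as open.

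\subsection{Main results}
Our first theorem solves this problem.

\begin{thm}\label{thm:main}
Let $d\ge1$ and $1<p<2$. If
\begin{align}\label{eq:threshold}
t\ge\frac2p-1,
\end{align}
then \eqref{eq:main} holds for every state $\rho$ on $L^2(\R^d)$, with equality if and only if $\rho$ is a coherent state. If $0\le t<2/p-1$, then \eqref{eq:main} fails for some Wigner-positive state of rank two.
\end{thm}

\begin{rem}\label{rem:main}
\begin{enumerate}
\item
We assume neither Wigner positivity nor any bound on the energy. The line $t=2/p-1$ is the diagonal of the rectangle described above. At one end it gives the normalization of the Husimi function, and at the other Moyal's $L^2$ bound.
\item\label{item:trace}
Under the condition \eqref{eq:threshold} we prove that $\|W^t_A\|_p\le\|g_{1+t}\|_p\|A\|_{\BS_1}$ for all trace class $A$. By duality this is a bound for the quantizations that lie between the Weyl and anti-Wick ones:
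\begin{align*}
\|\op^{\rm w}(a*g_t)\|\le\|g_{1+t}\|_p\,\|a\|_q,\qquad \frac1p+\frac1q=1,\quad t\ge1-\frac2q.
\end{align*}
Equality holds for $a=g_{1+t}^{p-1}$.
\end{enumerate}
\end{rem}

In terms of entropies the result reads as follows.

\begin{cor}\label{cor:entropy}
Let $1<p<2$ and $0<\eta\le1$. The inequality $h_p(W_{\CL_\eta\rho})\ge h_p(g_1)$ holds for all Wigner-positive $\rho$ if and only if $\eta\le p/2$. Moreover, if $1/2<\eta<1$ and $\rho$ is a state with $W_{\CL_\eta\rho}\ge0$, then
\begin{align}\label{eq:shannon}
h(W_{\CL_\eta\rho})\ge d\Big(\log\pi+\frac{\log(2\eta)}{2\eta-1}\Big).
\end{align}
\end{cor}

The first statement is Theorem \ref{thm:main} combined with \eqref{eq:loss}. The second follows from the theorem with $p=2\eta$, because $h\ge h_p$ by Jensen's inequality. The right-hand side of \eqref{eq:shannon} decreases from $d\log(e\pi)$ to $d\log(2\pi)$ as $\eta$ runs from $1/2$ to $1$. Taking $\eta=1/2$ and letting $p\downarrow1$, we also recover Lieb's bound for the Wehrl entropy.

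One may ask whether a small energy can replace loss. For $d=1$, He \cite[Sect.~4]{He} found that the largest entropy deficit $d\log(e\pi)-h(W_\rho)$ under the constraint $\tr(\CN\rho)\le E$ is of order $E^\gamma$ as $E\to0$, up to a logarithmic factor, where $\gamma\approx0.74$. From tensor powers he obtained states of vanishing total energy whose deficit diverges as $d\to\infty$. His one-mode bound also implies that product states of bounded energy have deficit $O(d^{1-\gamma})$. Correlated states behave quite differently.

\begin{thm}\label{thm:extensive}
There is a constant $c>0$ such that for all sufficiently large $d$ there exists a Wigner-positive state $\rho$ on $L^2(\R^d)$ with
\begin{align*}
\|\rho-P_0\|_{\BS_1}\le e^{-cd},\qquad \tr(\CN\rho)\le e^{-cd},\qquad h(W_\rho)\le d\log(e\pi)-cd.
\end{align*}
\end{thm}

The linear order of the deficit is optimal even without a constraint on the energy, since $h(W_\rho)\ge d\log(2\pi)$. We do not optimize $c$, and we do not determine the infimum of $h(W_\rho)$, a question raised in \cite{VCC}.

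\subsection{The method}
For $t<1$ the function $W^t_\rho$ may change sign, because the operator $\op^{\rm w}(g_t)$ is not positive. It becomes positive after multiplication by the reflection $u(x)\mapsto u(-x)$. This operation replaces a Weyl symbol by its \textit{dual symbol} in the sense of Derkach and Sobolev \cite[Theorem~2.2]{DS}, and the dual of $g_t$ is a multiple of $g_{1/t}$. We apply this in the difference variable of two copies of $\rho$, where the reflection simply exchanges the copies. For a pure state the result is
\begin{align}\label{eq:pure}
(W^t_\rho)^2*g_b=t^{-d}\,\big(W_\rho^{1/t}\big)^2,\qquad b=\frac12\Big(\frac1t-t\Big).
\end{align}
This is a Gaussian-weighted form of the interference formula for Wigner functions, which was applied to the entropy problem in \cite{VC24}.

Since $W^{1/t}_\rho$ is a probability density, the square root of the left-hand side of \eqref{eq:pure} has a known integral. The reverse Young inequality of Brascamp and Lieb \cite{BL} converts this into an upper bound for $\|W^t_\rho\|_p$. Its extremizer coincides with $g_{1+t}$ when $t=2/p-1$.

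For Theorem \ref{thm:extensive} we superpose interference terms of squeezed Gaussians. This produces a bounded modulation of the vacuum Wigner function whose effect on the entropy is much larger than its trace norm. We place such a modulation, with a sign, in each of many blocks of variables, and average the signs over a linear code. The last step adapts the random coding argument used for channel resolvability \cite{HV}.

\subsection{Plan of the paper}
In Sect.~\ref{sect:prelim} we recall the basic facts about Wigner functions and prove \eqref{eq:pure} together with its version for general operators. Sect.~\ref{sect:young} treats the reverse Young inequality and its cases of equality. Sect.~\ref{sect:examples} contains two examples. The first shows that \eqref{eq:threshold} is necessary, and the second is the building block for Theorem \ref{thm:extensive}. The two theorems are proved in Sects.~\ref{sect:proof1} and \ref{sect:proof2}.

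\subsection{Notational conventions}
Integrals with no domain shown are over the whole space.

\textit{Operators.} We write $\BS_1$ and $\BS_2$ for the trace and Hilbert--Schmidt classes, and $\ketbra uv$ for the operator $\psi\mapsto(\psi,v)u$. The Weyl operator with symbol $a$ is
\begin{align*}
(\op^{\rm w}(a)u)(x)=\frac1{(2\pi)^d}\iint e^{i(x-y)\cdot\xi}\,a\Big(\frac{x+y}2,\xi\Big)u(y)\,dy\,d\xi.
\end{align*}
The notation $g_t$, $P_0$, $\CN$ is used in every dimension.

\textit{Bounds.} The $L^p$ norm with respect to Lebesgue measure is $\|\cdot\|_p$. We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of the parameter that tends to infinity.

\section{Wigner functions: preliminaries}\label{sect:prelim}

\subsection{Generalities}
The following facts are standard, see \cite{Folland}. If $A\in\BS_1$, then $A=(2\pi)^d\op^{\rm w}(W_A)$. The function $W_A$ is continuous and square-integrable, $|W_A|\le\pi^{-d}\|A\|_{\BS_1}$, $W_{A^*}=\overline{W_A}$, and
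\begin{align}\label{eq:pairing}
\tr\big(A\op^{\rm w}(a)\big)=\int a\,W_A\,dz,\qquad a\in L^2(\R^{2d}).
\end{align}
The Husimi function $W^1_\rho(\zeta)=(2\pi)^{-d}\tr(\rho P_\zeta)$ of a state is a probability density. By linearity, $\tr A=\int W_A\,dz$ whenever $A\in\BS_1$ and $W_A\in L^1$.

For $0<t<1$ define
\begin{align*}
K_\zeta=\op^{\rm w}\big(g_{1/t}(\,\cdot-\zeta)\big).
\end{align*}
Since $g_{1/t}=g_1*g_{1/t-1}$, this operator is an average of the operators $(2\pi)^{-d}P_z$. Therefore
\begin{align}\label{eq:K}
K_\zeta\ge0,\qquad \int\|K_\zeta^{1/2}u\|^2\,d\zeta=\|u\|^2,\quad u\in L^2(\R^d).
\end{align}

The operator $\CL_\eta A$ is obtained by conjugating $A\otimes P_0$ with a rotation of $\R^d\times\R^d$ (a beam splitter) and taking a partial trace, see e.g.\ \cite{GQI}. In particular,
\begin{align}\label{eq:contraction}
\|\CL_\eta A\|_{\BS_1}\le\|A\|_{\BS_1}.
\end{align}

Finally, convolution with a Gaussian is injective on bounded functions, because the Fourier transform of a Gaussian has no zeros. Thus $W^t_A$ determines $A$.

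\subsection{Passing from $t$ to $1/t$}
Let $(Uu)(x)=u(-x)$. We need the Gaussian case of the dual symbol formula \cite[Theorem~2.2]{DS}:
\begin{align}\label{eq:dual}
\op^{\rm w}(g_t)=t^{-d}\op^{\rm w}(g_{1/t})\,U.
\end{align}
It can also be read off from the kernel of $\op^{\rm w}(g_t)$, which is
\begin{align*}
(2\pi)^{-d}(\pi t)^{-\frac d2}\exp\Big(-\frac{|x+y|^2}{4t}-\frac{t|x-y|^2}4\Big).
\end{align*}

\begin{thm}\label{thm:identity}
Let $0<t<1$ and $b=(t^{-1}-t)/2$. Then for all $A\in\BS_1$ and $\zeta\in\R^{2d}$,
\begin{align}\label{eq:identity}
\big(|W^t_A|^2*g_b\big)(\zeta)=t^{-d}\,\big\|K_\zeta^{1/2}AK_\zeta^{1/2}\big\|_{\BS_2}^2.
\end{align}
\end{thm}

\begin{proof}
The Wigner function of $A\otimes A^*$ is $W_A(z_1)\overline{W_A(z_2)}$. By \eqref{eq:pairing} in dimension $2d$, the left-hand side of \eqref{eq:identity} equals $\tr\big((A\otimes A^*)\op^{\rm w}(k)\big)$, where
\begin{align*}
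k(z_1,z_2)=\int g_t(z-z_1)\,g_t(z-z_2)\,g_b(\zeta-z)\,dz.
\end{align*}
Put $z_\pm=(z_1\pm z_2)/\sqrt2$. For every $s>0$,
\begin{align}\label{eq:rotate}
g_s(z-z_1)\,g_s(z-z_2)=g_s(\sqrt2z-z_+)\,g_s(z_-).
\end{align}
Also $g_b(\zeta-z)=2^dg_{2b}(\sqrt2\zeta-\sqrt2z)$ and $t+2b=1/t$. Hence
\begin{align*}
k(z_1,z_2)=g_{1/t}(\sqrt2\zeta-z_+)\,g_t(z_-).
\end{align*}

Use $x_\pm=(x_1\pm x_2)/\sqrt2$ as coordinates on $\R^d\times\R^d$. This change is orthogonal, so Weyl symbols transform by the substitution $(z_1,z_2)\mapsto(z_+,z_-)$. The reflection in $x_-$ is the operator $\Pi$ that exchanges $x_1$ and $x_2$. Applying \eqref{eq:dual} in the variable $x_-$, and then \eqref{eq:rotate} with $s=1/t$, we obtain
\begin{align*}
\op^{\rm w}(k)=t^{-d}\op^{\rm w}\big(g_{1/t}(\sqrt2\zeta-z_+)\,g_{1/t}(z_-)\big)\,\Pi
=t^{-d}(K_\zeta\otimes K_\zeta)\,\Pi.
\end{align*}
Since $\tr\big((X\otimes Y)\Pi\big)=\tr(XY)$, the left-hand side of \eqref{eq:identity} is $t^{-d}\tr(AK_\zeta A^*K_\zeta)$. This is the right-hand side.
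\end{proof}

For $A=\ketbra uu$ the norm in \eqref{eq:identity} is $(K_\zeta u,u)=W_A^{1/t}(\zeta)$, which gives \eqref{eq:pure}.

\begin{cor}\label{cor:amalgam}
With $t$ and $b$ as above,
\begin{align}\label{eq:amalgam}
\int\big(|W^t_A|^2*g_b\big)^{\frac12}\,d\zeta\le t^{-\frac d2}\,\|A\|_{\BS_1},
\end{align}
with equality if $A$ is a pure state.
\end{cor}

\begin{proof}
Let $A=\sum_js_j\ketbra{u_j}{v_j}$ be the singular value decomposition. Then
\begin{align*}
\big\|K_\zeta^{1/2}AK_\zeta^{1/2}\big\|_{\BS_2}\le\sum_js_j\,\|K_\zeta^{1/2}u_j\|\,\|K_\zeta^{1/2}v_j\|.
\end{align*}
Integrate in $\zeta$, and use the Cauchy--Schwarz inequality and \eqref{eq:K}. For a pure state both steps are equalities.
\end{proof}

\section{The reverse Young inequality}\label{sect:young}

In this section $0<t<1$, $p=2/(1+t)$ and $b=(t^{-1}-t)/2$. On $\R^m$, $m\ge1$, let $\gamma_s(x)=(\pi s)^{-m/2}e^{-|x|^2/s}$, so that $\gamma_s=g_s$ if $m=2d$. For a measurable $F\ge0$ on $\R^m$ define
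\begin{align*}
J_m(F)=\int\big(F^2*\gamma_b\big)^{\frac12}\,dx.
\end{align*}
The inequality below is a special case of the reverse Young inequality of \cite{BL}. As we need the cases of equality in all dimensions, we include a proof. Its one-dimensional part is Barthe's transport argument \cite{Barthe}.

\begin{prop}\label{prop:young}
For every measurable $F\ge0$ on $\R^m$,
\begin{align}\label{eq:young}
\frac{\|F\|_p}{\|\gamma_{1+t}\|_p}\le\frac{J_m(F)}{J_m(\gamma_{1+t})}.
\end{align}
If $F$ is bounded, $0<\|F\|_p<\infty$ and equality holds, then $F$ is a.e.\ a multiple of a translate of $\gamma_{1+t}$.
\end{prop}

\begin{proof}
\textit{Step 1: $m=1$.}
Write $G=\gamma_{1+t}$. By monotone convergence and homogeneity we may assume that $\|F\|_p=\|G\|_p$. We must show that $J_1(G)\le J_1(F)$.

Let $\varphi$ be the positive multiple of $e^{-x^2/(1-t^2)}$ with $\|\varphi\|_2=1$. Completing the square gives
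\begin{align*}
G(u)\,\gamma_b(u-\zeta)^{\frac12}=(G^2*\gamma_b)(\zeta)^{\frac12}\,\varphi(u-t\zeta).
\end{align*}
Multiply by $\varphi(u-t\zeta)$, integrate in $u$ and $\zeta$, and put $\omega=u-\zeta$:
\begin{align}\label{eq:JG}
J_1(G)=\iint G(u)\,\gamma_b(\omega)^{\frac12}\,\varphi\big((1-t)u+t\omega\big)\,du\,d\omega.
\end{align}

Let $I$ be the open interval on which $0<\int_{-\infty}^xF^p<\|F\|_p^p$, and define $\tau:I\to\R$ by $\int_{-\infty}^{\tau(x)}G^p=\int_{-\infty}^xF^p$. The map $\tau$ is non-decreasing, onto and locally absolutely continuous, and $G(\tau)(\tau')^{1/p}=F$ a.e.\ on $I$. In \eqref{eq:JG} substitute first $u=\tau(x)$ and then $\omega=x-\zeta$. Since $1-1/p=(1-t)/2$, we get
\begin{align*}
J_1(G)=\int\!\!\int_IF(x)\,\gamma_b(x-\zeta)^{\frac12}\,\tau'(x)^{\frac{1-t}2}\,\varphi\big(\ell_\zeta(x)\big)\,dx\,d\zeta,
\end{align*}
where $\ell_\zeta(x)=(1-t)\tau(x)+t(x-\zeta)$. The Cauchy--Schwarz inequality in $x$ yields
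\begin{align*}
J_1(G)\le\int(F^2*\gamma_b)(\zeta)^{\frac12}\Big[\int_I\tau'(x)^{1-t}\,\varphi\big(\ell_\zeta(x)\big)^2\,dx\Big]^{\frac12}d\zeta.
\end{align*}
By the arithmetic-geometric mean inequality,
\begin{align}\label{eq:amgm}
(\tau')^{1-t}\le(1-t)\tau'+t=\ell_\zeta'.
\end{align}
Hence the expression in square brackets is at most $\|\varphi\|_2^2=1$, and $J_1(G)\le J_1(F)$.

The functions $\varphi$ and $F^2*\gamma_b$ are strictly positive. So if $J_1(G)=J_1(F)$, then \eqref{eq:amgm} is an equality a.e.\ on $I$, that is, $\tau'=1$. As $\tau$ is onto, $I=\R$ and $F$ is a translate of $G$.

\textit{Step 2: induction on $m$.}
Let $C=J_1(G)/\|G\|_p$. The claim is that $J_m(F)\ge C^m\|F\|_p$. Write $x=(x_1,x')$, denote by $*'$ convolution in $x'$, and put
\begin{align*}
F_1=\big(F^2*'\gamma_b\big)^{\frac12},\qquad \widetilde F(x')=\|F(\,\cdot\,,x')\|_p.
\end{align*}
Minkowski's inequality is reversed for the exponent $p/2<1$, so $\|F_1(\,\cdot\,,x')\|_p^2\ge(\widetilde F^2*'\gamma_b)(x')$. By Step 1 and the induction hypothesis,
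\begin{align*}
J_m(F)=\int J_1\big(F_1(\,\cdot\,,x')\big)\,dx'&\ge C\int\|F_1(\,\cdot\,,x')\|_p\,dx'\\
&\ge CJ_{m-1}(\widetilde F)\ge C^m\|F\|_p.
\end{align*}

Now let $F$ be bounded, with $0<\|F\|_p<\infty$, and suppose that equality holds. By Step 1, $F_1(\,\cdot\,,x')$ is a multiple of a translate of $G$ for a.e.\ $x'$. The function $H=F^2*\gamma_b$ is smooth and positive, and it follows that $\partial_1^2\log H=-2/s$ everywhere, where $s=(1+t)/2+b$. Every rotation of $F$ also gives equality, so the same holds for the second derivative in any direction. Thus $H$ is a multiple of a translate of $\gamma_s$. By the injectivity of Gaussian convolution, $F^2$ is a multiple of a translate of $\gamma_{(1+t)/2}$.
\end{proof}

\section{Two examples}\label{sect:examples}

\subsection{Example 1}
We test \eqref{eq:main} on the two-level states introduced in \cite{He,VCC}. The expansion below is the one used in those papers, carried out for general $p$ and $\eta$.

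\begin{prop}\label{prop:sharp}
Let $d=1$, $1<p<2$ and $p/2<\eta\le1$. There is a Wigner-positive state $\sigma$ of rank two such that $\|W_{\CL_\eta\sigma}\|_p>\|g_1\|_p$.
\end{prop}

\begin{proof}
Let $e_0,e_1,\dots$ be the Hermite functions, and let
\begin{align*}
\psi_a(x)=\sum_k\frac{a^k}{\sqrt{k!}}\,e_k(x)=\pi^{-\frac14}e^{-x^2/2+\sqrt2ax-a^2/2},\qquad a\in\C.
\end{align*}
Put $w=x+i\xi$. A Gaussian integration shows that the Wigner function of $\CL_\eta\ketbra{\psi_a}{\psi_{\bar c}}$ is
\begin{align}\label{eq:generating}
g_1(z)\exp\big(\sqrt{2\eta}\,(a\bar w+cw)+(1-2\eta)ac\big).
\end{align}
Fix $k\ge1$. Comparing coefficients, we see that the Wigner functions of $\CL_\eta\ketbra{e_k}{e_0}$ and $\CL_\eta\ketbra{e_k}{e_k}$ are $g_1V_\eta$ and $g_1Q_\eta$. Here $V_\eta=(\sqrt{2\eta}\,\bar w)^k/\sqrt{k!}$, and $Q_\eta-|V_\eta|^2$ is a real polynomial of degree less than $2k$.

For $\varepsilon>0$ consider the rank two state
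\begin{align*}
\sigma=\frac1{1+\varepsilon^2}\Big(\ketbra{e_0}{e_0}+\frac\varepsilon2\big(\ketbra{e_k}{e_0}+\ketbra{e_0}{e_k}\big)+\varepsilon^2\ketbra{e_k}{e_k}\Big).
\end{align*}
Then
\begin{align*}
W_{\CL_\eta\sigma}=\frac{1+Y_\eta}{1+\varepsilon^2}\,g_1,\qquad Y_\eta=\varepsilon\re V_\eta+\varepsilon^2Q_\eta.
\end{align*}
We have $1+Y_\eta\ge\frac12+\varepsilon^2\big(Q_\eta-\frac12|V_\eta|^2\big)$, and the polynomial in brackets is bounded below. Hence $1+Y_\eta\ge1/4$ and $1+Y_1\ge1/4$ for small $\varepsilon$. In particular, $\sigma$ is Wigner-positive.

Let $\E$ denote the mean with respect to the density $g_{1/p}$, which is proportional to $g_1^p$, and let $\theta=2\eta/p>1$. From \eqref{eq:generating} and the formula $\E\,e^{a\bar w+cw}=e^{ac/p}$ we find
\begin{align*}
\E\re V_\eta=0,\qquad \E(\re V_\eta)^2=\tfrac12\theta^k,\qquad \E\,Q_\eta=(1-2\eta+\theta)^k>0.
\end{align*}
For $y\ge-3/4$ we have $(1+y)^p=1+py+\frac12p(p-1)y^2+O(|y|^3)$. Therefore, as $\varepsilon\to0$,
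\begin{align*}
\frac{\|W_{\CL_\eta\sigma}\|_p^p}{\|g_1\|_p^p}=1+p\varepsilon^2\Big[\frac{p-1}4\,\theta^k+(1-2\eta+\theta)^k-1\Big]+O(\varepsilon^3).
\end{align*}
Choose $k$ with $(p-1)\theta^k>4$, and then take $\varepsilon$ small.
\end{proof}

\subsection{Example 2}
By a \textit{Gaussian mixture} we mean an integral of projections onto Gaussian functions with respect to a finite positive measure. Such an operator is non-negative, and so is its Wigner function.

\begin{prop}\label{prop:block}
There exist $n\ge1$, a self-adjoint trace class operator $A$ on $L^2(\R^n)$ and a Gaussian mixture $B$ on $L^2(\R^n)$ with the following properties:
\begin{enumerate}
\item $W_A=fg_1$, where $|f|\le1$ and $f(x,-\xi)=-f(x,\xi)$;
\item $-B\le A\le B$ and $\tr(\CN B)<\infty$;
\item $0<\tr B\le\frac18\int f^2g_1\,dz$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\kappa=30$. We use a large integer $M$, put $R=5M/7$, and assume that $R>\kappa$. The integer $n>M+2\kappa$ will be chosen after $M$.

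\textit{Step 1: a cut-off.}
Let $\Gamma$ be the sum of $M$ independent exponential random variables of mean $1/R$. For $r\ge0$ define
\begin{align*}
\Phi(r)=\lambda\,e^{\kappa r}\,\mathbb P(\Gamma>r),\qquad \lambda=\big(\E\,e^{\kappa\Gamma}\big)^{-1}=\Big(1-\frac\kappa R\Big)^M.
\end{align*}
Markov's inequality gives $0\le\Phi\le1$. As $M\to\infty$, the variable $\Gamma$ tends to $7/5$ in probability, and
\begin{align}\label{eq:limits}
\lambda\to e^{-7\kappa/5},\qquad \Phi(1)\to e^{-2\kappa/5}.
\end{align}

By Laplace inversion,
\begin{align*}
\mathbb P(\Gamma\le r)=\frac1{2\pi i}\int_{\re\omega=M/2}e^{\omega r}\Big(1+\frac\omega R\Big)^{-M}\frac{d\omega}\omega.
\end{align*}
The poles are at $0$ and $-R$, and the integrand is $O(|\omega|^{-M-1})$ at infinity in the half-plane $\re\omega\le M/2$. We may therefore move the contour to the parabola $\omega=w^2$, where $w=\sqrt{M/2}+iv$, $v\in\R$. This gives
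\begin{align*}
\mathbb P(\Gamma\le r)=\int e^{w^2r}\,d\nu(w),\qquad d\nu=\Big(1+\frac{w^2}R\Big)^{-M}\frac{dv}{\pi w}.
\end{align*}
For $v=s\sqrt R$ one computes
\begin{align*}
\Big|1+\frac{w^2}R\Big|^2=\Big(\frac3{10}-s^2\Big)^2+\frac{14}5.
\end{align*}
Since $|w|\ge\sqrt{M/2}$, the total variation of $\nu$ satisfies $\|\nu\|\lesssim(14/5)^{-M/2}$. Also $\int|w|^2\,d|\nu|<\infty$. As $e<14/5$, we conclude that
\begin{align}\label{eq:tail}
e^{M/2}\|\nu\|\to0,\qquad M\to\infty.
\end{align}
With the complex measure $\mu=\lambda(\delta_0-\nu)$ we have
\begin{align}\label{eq:Phi}
\Phi(r)=e^{\kappa r}\int e^{w^2r}\,d\mu(w).
\end{align}

\textit{Step 2: the operators.}
Let $\beta=\sqrt{2\kappa/n}$. For $q\in\C^n$ define
\begin{align*}
u_q(x)=\pi^{-\frac n4}e^{-(1+\beta)|x|^2/2+q\cdot x},\qquad
v_q(x)=\pi^{-\frac n4}e^{-(1-\beta)|x|^2/2+\bar q\cdot x}.
\end{align*}
Gaussian integration gives
\begin{align}
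W_{\ketbra{u_q}{v_q}}(z)&=g_1(z)\exp\big(\beta^2|x|^2+2i\beta x\cdot\xi+2q\cdot x\big),\label{eq:cross}\\
\|u_q\|\,\|v_q\|&=(1-\beta^2)^{-\frac n4}\exp\frac{|\re q|^2}{1-\beta^2}.\notag
\end{align}
From now on $q=wY/\sqrt n$, where $Y$ is a standard Gaussian vector in $\R^n$, and $\E$ is the mean over $Y$. Writing $r=2|x|^2/n$, we have $\beta^2|x|^2=\kappa r$ and $\E\,e^{2q\cdot x}=e^{w^2r}$. Moreover, for $w$ in the support of $\mu$,
\begin{align}\label{eq:cost}
\E\,\|u_q\|\,\|v_q\|=\Big(1-\frac{2\kappa}n\Big)^{-\frac n4}\Big(1-\frac{2(\re w)^2}{n-2\kappa}\Big)^{-\frac n2}.
\end{align}
This is finite because $n>M+2\kappa$. Let $\hat u_q$ and $\hat v_q$ be the normalized functions, and define
\begin{align*}
T&=\int\E\,\ketbra{u_q}{v_q}\,d\mu(w),\qquad A=\frac1{2i}(T-T^*),\\
B&=\frac12\int\E\Big[\|u_q\|\,\|v_q\|\big(\ketbra{\hat u_q}{\hat u_q}+\ketbra{\hat v_q}{\hat v_q}\big)\Big]\,d|\mu|(w).
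\end{align*}
By \eqref{eq:cost} the integrals converge in $\BS_1$. From \eqref{eq:Phi} and \eqref{eq:cross} we obtain $W_A=fg_1$ with
\begin{align*}
f(x,\xi)=\Phi(r)\sin(2\beta x\cdot\xi),
\end{align*}
which proves (1).

For every $\psi\in L^2(\R^n)$,
\begin{align*}
|(A\psi,\psi)|\le\int\E\,|(\psi,u_q)|\,|(\psi,v_q)|\,d|\mu|\le(B\psi,\psi).
\end{align*}
The photon numbers of $\hat u_q$ and $\hat v_q$ are at most $C_n(1+|q|^2)$. Since $\int|w|^2\,d|\mu|<\infty$ and the inequality $n>M+2\kappa$ is strict, $\tr(\CN B)$ is finite. This proves (2).

\textit{Step 3: choice of $M$ and $n$.}
By \eqref{eq:cost},
\begin{align*}
\lim_{n\to\infty}\tr B=\lambda e^{\kappa/2}\big(1+e^{M/2}\|\nu\|\big).
\end{align*}
Under the density $g_1$, the mean of $\sin^2(2\beta x\cdot\xi)$ over $\xi$ is $(1-e^{-4\kappa r})/2$, and $r\to1$ in probability as $n\to\infty$. Hence
\begin{align*}
\lim_{n\to\infty}\int f^2g_1\,dz=\tfrac12\,\Phi(1)^2\big(1-e^{-4\kappa}\big).
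\end{align*}
Using \eqref{eq:limits} and \eqref{eq:tail}, we arrive at
\begin{align*}
\lim_{M\to\infty}\lim_{n\to\infty}\frac{\tr B}{\int f^2g_1\,dz}
=\frac{2e^{-9\kappa/10}}{e^{-4\kappa/5}(1-e^{-4\kappa})}=\frac{2e^{-3}}{1-e^{-120}}<\frac18.
\end{align*}
So (3) holds if first $M$ and then $n$ are chosen large enough.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof1}

Put $\eta=1/(1+t)$. By \eqref{eq:loss},
\begin{align}\label{eq:ratio}
\frac{\|W^t_A\|_p}{\|g_{1+t}\|_p}=\frac{\|W_{\CL_\eta A}\|_p}{\|g_1\|_p},
\end{align}
and \eqref{eq:threshold} means that $\eta\le p/2$.

\subsection{The inequality}
Let $A\in\BS_1$, and suppose first that $\eta=p/2$. Then $0<t<1$ and $p=2/(1+t)$, as in Sect.~\ref{sect:young}. Corollary \ref{cor:amalgam}, applied to $A$ and to $P_0$, gives
\begin{align*}
J_{2d}\big(|W^t_A|\big)\le t^{-\frac d2}\|A\|_{\BS_1},\qquad J_{2d}(g_{1+t})=t^{-\frac d2}.
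\end{align*}
Hence by Proposition \ref{prop:young},
\begin{align}\label{eq:chain}
\frac{\|W_{\CL_{p/2}A}\|_p}{\|g_1\|_p}=\frac{\|W^t_A\|_p}{\|g_{1+t}\|_p}\le\frac{J_{2d}\big(|W^t_A|\big)}{J_{2d}(g_{1+t})}\le\|A\|_{\BS_1}.
\end{align}
For any $\eta\le p/2$ we have $\CL_\eta A=\CL_{p/2}A'$ with $A'=\CL_{2\eta/p}A$. Applying \eqref{eq:chain} to $A'$, and using \eqref{eq:contraction} and \eqref{eq:ratio}, we obtain
\begin{align*}
\|W^t_A\|_p\le\|g_{1+t}\|_p\,\|A\|_{\BS_1}.
\end{align*}
This is the bound stated in Remark \ref{rem:main}\eqref{item:trace}. For $A=\rho$ it is \eqref{eq:main}.

\subsection{Cases of equality}
Coherent states clearly give equality. Conversely, let $\eta\le p/2$ and let $\rho$ give equality in \eqref{eq:main}. Then \eqref{eq:chain} is a chain of equalities for the state $\CL_{2\eta/p}\rho$. By Proposition \ref{prop:young} and \eqref{eq:loss}, $|W_{\CL_\eta\rho}|$ is a multiple of a translate of $g_1$, and comparison of the $L^p$ norms shows that the multiple is $1$.

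The function $W_{\CL_\eta\rho}$ is real and continuous, so it has constant sign. Thus $\CL_\eta\rho=\pm P_\zeta$ for some $\zeta$, and the sign is $+$ because $\CL_\eta\rho\ge0$. Consequently $W^t_\rho$ is a translate of $g_{1+t}$. Since $W^t_\rho$ determines $\rho$, the state $\rho$ is coherent.

\subsection{Failure below the threshold}
Let $0\le t<2/p-1$, that is, $p/2<\eta\le1$. Let $\rho$ be the tensor product of the state $\sigma$ from Proposition \ref{prop:sharp} with the vacuum in the other $d-1$ variables. It is Wigner-positive and has rank two, and the ratio \eqref{eq:ratio} with $A=\rho$ exceeds $1$. This completes the proof of Theorem \ref{thm:main}.
\qed

\section{Proof of Theorem \ref{thm:extensive}}\label{sect:proof2}

Fix $n,A,B,f$ as in Proposition \ref{prop:block}, and put
\begin{align*}
\varepsilon=\tr B,\qquad m=\int f^2g_1\,dz\ge8\varepsilon.
\end{align*}
It suffices to treat $d=nL$ with $L$ a large integer, since the fewer than $n$ remaining variables can be put in the vacuum. Implicit constants below do not depend on $L$.

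\subsection{One block}
Since $f$ is odd in $\xi$ and $|f|\le1$, the functions $(1\pm f)g_1$ are probability densities, and $\tr A=0$. Oddness also gives $\int fg_1\log g_1\,dz=0$, and hence
\begin{align}\label{eq:blockentropy}
h\big((1\pm f)g_1\big)&=n\log(e\pi)-\frac12\int\big[(1+f)\log(1+f)+(1-f)\log(1-f)\big]g_1\,dz\notag\\
&\le n\log(e\pi)-\frac m2.
\end{align}
These densities are the Wigner functions of $P_0\pm A$, which need not be non-negative operators.

\subsection{Averaging over a code}
For $J\subset\{1,\dots,L\}$, let $A_J$ be the $L$-fold tensor product with the factor $A$ in the places $j\in J$ and $P_0$ in the other places. Define $B_J$ in the same way. If $J\ne\varnothing$, then
\begin{align}\label{eq:domination}
-B_J\le A_J\le B_J.
\end{align}
Indeed, apart from the factors $P_0$, the operator $B_J\pm A_J$ is the average of the non-negative operators $\bigotimes_{j\in J}(B+s_jA)$ over all signs with $\prod_{j\in J}s_j=\pm1$.

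For a subgroup $\CC\subset\{\pm1\}^L$, let $\CC'$ be the family of non-empty sets $J$ such that $\prod_{j\in J}s_j=1$ for all $s\in\CC$. Let $\CC$ be generated by $\ell=\lceil2\varepsilon L/\log2\rceil$ independent, uniformly distributed elements. Each non-empty $J$ then belongs to $\CC'$ with probability $2^{-\ell}$. So we can fix $\CC$ such that
\begin{align}\label{eq:code}
\delta:=\sum_{J\in\CC'}\varepsilon^{|J|}\le2^{-\ell}(1+\varepsilon)^L\le e^{-\varepsilon L},\qquad \log|\CC|\le2\varepsilon L+\log2.
\end{align}
Define
\begin{align*}
S=\frac1{|\CC|}\sum_{s\in\CC}\ \bigotimes_{j=1}^L(P_0+s_jA)=P_0+\sum_{J\in\CC'}A_J,\qquad
D=\sum_{J\in\CC'}B_J,
\end{align*}
and put
\begin{align*}
\rho=\frac{S+D}{1+\delta}.
\end{align*}
Here $\tr S=1$ and $\tr D=\delta$. The first expression for $S$ shows that $W_S\ge0$, and $W_D\ge0$ because $D$ is a Gaussian mixture. The second expression and \eqref{eq:domination} give
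\begin{align}\label{eq:sandwich}
P_0\le S+D\le P_0+2D.
\end{align}
Thus $\rho$ is a Wigner-positive state.

\subsection{Distance, energy and entropy}
By \eqref{eq:sandwich}, the operator $\rho-(1+\delta)^{-1}P_0$ is non-negative and has trace at most $\delta$. Therefore
\begin{align}\label{eq:distance}
\|\rho-P_0\|_{\BS_1}\le2\delta\le2e^{-\varepsilon L}.
\end{align}
Next, $\tr(\CN B_J)=|J|\,\varepsilon^{|J|-1}\tr(\CN B)$, so $\tr(\CN D)\lesssim\delta L$. The upper bound in \eqref{eq:sandwich} now gives
\begin{align}\label{eq:energy}
\tr(\CN\rho)\lesssim Le^{-\varepsilon L}.
\end{align}

The density $W_\rho$ is a convex combination of the $|\CC|$ products $\bigotimes_j(1+s_jf)g_1$, $s\in\CC$, and, if $\delta>0$, of $W_D/\delta$ with weight $\delta/(1+\delta)$. By \eqref{eq:blockentropy}, each product has entropy at most $d\log(e\pi)-mL/2$. By Gibbs' inequality,
\begin{align*}
h(W_D/\delta)\le-\frac1\delta\int W_D\log g_1\,dz=d\log(e\pi)+\frac2\delta\tr(\CN D)\lesssim L.
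\end{align*}
The entropy of a mixture of $k$ densities exceeds their mean entropy by at most $\log k$. Together with \eqref{eq:code} and $8\varepsilon\le m$, this yields
\begin{align*}
h(W_\rho)\le d\log(e\pi)-\frac{mL}2+O(\delta L)+\log(|\CC|+1)\le d\log(e\pi)-2\varepsilon L+O(1).
\end{align*}
In view of \eqref{eq:distance} and \eqref{eq:energy}, Theorem \ref{thm:extensive} follows with $c=\varepsilon/(2n)$.
\qed

\end{document}
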